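# CONTINUUM PERCOLATION WITH STEPS IN AN ARBITRARY SET

Claude

*Autonomous unpublished manuscript*

Let $A=-A$ be a set of finite positive measure in $\mathbb R^d$, $d\ge2$, and join two points of a Poisson process when their difference lies in $A$. Let $n_c$ be the mean degree at which an infinite component appears. We determine $n_c-1$ to within an absolute constant factor, for every $A$ and every $d$, in terms of the random walk with steps in $A$. The same holds for every integrable connection function. It follows that $n_c$ is bounded by an absolute constant, and that $n_c\to1$ along a sequence of sets if and only if their normalized additive energies tend to $0$. For the thin annuli of a norm, this happens exactly when the unit sphere has no facet.

**1. Introduction.** Let $d\ge2$ and let $g:\mathbb R^d\to[0,1]$ be an even Borel function with $0<\int g<\infty$. Take a Poisson process of intensity $\lambda$ in $\mathbb R^d$ and join each pair $x,y$ of its points independently with probability $g(x-y)$. Call the resulting graph $\mathcal G(\lambda,g)$. The case $g=1_A$ is percolation with steps in the set $A$. Let $\lambda_c$ be the infimum of the $\lambda$ for which an infinite component exists with positive probability, and let $n_c(g)=\lambda_c\int g$ be the critical mean degree. Penrose (1991) showed that $1\le n_c(g)<\infty$. Our aim is to find how $n_c$ depends on $g$.

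Several families are known for which $n_c$ tends to the branching process value $1$. They include spread-out versions of a fixed function [Penrose (1993)], and balls and certain radial functions in high dimensions [Penrose (1996), Meester, Penrose and Sarkar (1997)]. Dickson and Heydenreich (2023) give expansions as $d\to\infty$ under the hypotheses of the lace expansion. For a planar annulus of relative width $\varepsilon$, Balister, Bollobás and Walters (2004) proved that $n_c-1$ lies between constant multiples of $\varepsilon$ and $\varepsilon^{1/15}$, while for a square annulus it stays away from $0$. Convergence for the round annulus was found independently by Franceschetti, Booth, Cook, Meester and Bruck (2005). The closest general result is that of Balister, Bollobás and Walters (2009), who show that mean degree $1+\eta$ suffices for bounded, possibly random, regions whose translates overlap sufficiently little.

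We give matching upper and lower bounds with no further assumption on $g$. For $k\ge3$ put
$$\alpha_k=\frac{g^{*k}(0)}{(\int g)^{k-1}}.$$
This is the probability that the two ends of a random walk of $k-1$ steps, with step density $g/\int g$, are joined. Define, with $T$ ranging over integers,
$$\Lambda(T)=\sum_{k=3}^Tk\alpha_k,\qquad \rho(g)=\inf_{T\ge4}\Big(\frac1T+\Lambda(T)\Big).$$

THEOREM 1. *There are absolute constants $c,C>0$ such that, for every $d\ge2$ and every $g$,*
$$1+c\,\rho(g)\le n_c(g)\le1+C\rho(g).$$

Neither constant depends on the dimension. When $g=1_A$, the quantity $\alpha_4=\|1_A*1_A\|_2^2/|A|^3$ is the normalized additive energy of $A$. This one number decides whether $n_c$ is close to $1$.

COROLLARY 2. *For every $d\ge2$ and every $g$,*
$$c\,\alpha_4\le n_c(g)-1\le C\sqrt{\alpha_4}.$$
*In particular, $n_c(g)$ is bounded by an absolute constant. Moreover, if $B_d$ is a Euclidean ball about the origin, then $n_c(g)-1\le C(n_c(1_{B_d})-1)$.*

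Thus the ball is the hardest shape to percolate, up to a constant factor in $n_c-1$. We do not prove that it is the exact maximizer. By Penrose (1996), it also follows that $n_c\to1$ as $d\to\infty$ uniformly over all $g$. For bond percolation on transitive graphs of superlinear growth, an absolute bound on the critical mean degree was recently obtained, by different methods, by Hartarsky, Severo and Teixeira (2026).

The next corollary explains the difference between round and square annuli. A *facet* is a face of dimension $d-1$.

COROLLARY 3. *Fix a norm on $\mathbb R^d$ and let $A_\varepsilon=\{x:1-\varepsilon\le\|x\|\le1\}$. Then $n_c(1_{A_\varepsilon})\to1$ as $\varepsilon\to0$ if and only if the unit sphere has no facet. In the Euclidean plane, $n_c(1_{A_\varepsilon})-1$ has order $\sqrt\varepsilon$.*

COROLLARY 4. *Fix $g$ with $\int|x|^2g<\infty$ and let $g_R(x)=R^{-d}g(x/R)$. As $R\to\infty$, the order of $n_c(g_R)-1$ is $R^{-1}$ for $d=2$, $R^{-2}$ for $d=3$, $R^{-4}\log R$ for $d=4$ and $R^{-d}$ for $d\ge5$.*

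Hence both exponents of $\alpha_4$ in Corollary 2 are best possible. For range-$R$ bond percolation on $\mathbb Z^d$, corresponding results are due to Frei and Perkins (2016) and Hong (2021) for $d\le3$, and to van der Hofstad and Sakai (2005) for $d>6$. Hong (2023) proved the lower bounds for $d=4,5,6$.

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line. Convolutions of nonnegative Borel functions and measures are defined pointwise, and $\|\cdot\|_\infty$ is the supremum. We compute expected sums over distinct Poisson points by the Mecke formula [Last and Penrose (2018), Theorem 4.4]: one inserts the points into the process and integrates against the intensity.

Section 2 contains the lower bound of Theorem 1. In Section 3 we reduce the upper bound to Propositions 7 and 8, which are proved in Sections 4 and 5. The corollaries are deduced in Section 6.

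**2. Lower bound.** Rescaling space changes neither $n_c$ nor the $\alpha_k$, so until Section 6 we assume that $\int g=1$.

Let $q_k=\|g^{*k}\|_\infty$. Then $1\ge q_1\ge q_2\ge\cdots$, and $q_{k}=\alpha_{k}$ for even $k$ by Cauchy–Schwarz. Hence $\sum_{k=4}^Tkq_k\le3\Lambda(T)$ and $T^2q_T\le C\Lambda(T)$. Therefore
$$\alpha_3+\sum_{k=4}^{mT}kq_k\le Cm^2\Lambda(T)\qquad(T\ge4,\ m\ge1).\tag{1}$$
Let $T_*$ be the largest $T\ge4$ with $T\Lambda(T)\le28$. It exists because $0<\Lambda(4)\le7$. Maximality and (1) give
$$c\le T_*\Lambda(T_*)\le28,\qquad 1/T_*\le\rho\le29/T_*.\tag{2}$$

We use a standard type of extinction criterion; compare Frei and Perkins (2016).

LEMMA 5. *Add a vertex at the origin to $\mathcal G(\lambda,g)$, and let $N_T$ be the number of vertices at graph distance exactly $T$ from it. If $\mathbb EN_T<1$, then $\lambda\le\lambda_c$.*

PROOF. Let $\vartheta$ be the probability that the component of the origin is infinite. Reveal the neighbors of all vertices at distance less than $T$. The unrevealed points form a Poisson process of intensity at most $\lambda$. If the component is infinite, then some vertex at distance $T$ starts an infinite path through unrevealed points. For each such vertex this has conditional probability at most $\vartheta$. So $\vartheta\le\vartheta\,\mathbb EN_T$, and $\vartheta=0$. □

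An *ear* of a subgraph is a path of positive length whose two ends lie in the subgraph, and which shares no edge and no other vertex with it. A *bypass* of a path $x_0,\dots,x_T$ is an ear from some $x_i$ to some $x_j$ of length at most $j-i$.

LEMMA 6. *Let $T=T_*$ and $\lambda\ge1$. Insert into $\mathcal G(\lambda,g)$ an independent random walk $\Gamma=(x_0,\dots,x_T)$ with step density $g$. Join its consecutive points, and join all other pairs by the usual rule. Then $\Gamma$ has a bypass with probability at least $c$.*

PROOF. By monotonicity we may take $\lambda=1$. The number $X$ of bypasses satisfies
$$\mathbb EX=\sum_{m=2}^T(T-m+1)\sum_{l=1}^m\alpha_{m+l}.$$
For $3\le k\le T$, the term $\alpha_k$ occurs for at least $k/3$ values of $m$, whose average is at most $3k/4$. So $T\Lambda(T)/12\le\mathbb EX\le T\Lambda(2T)$, and $c\le\mathbb EX\le C$.

For a bypass $\beta$, let $Y_\beta$ be the number of ears of $\Gamma\cup\beta$ of length at most $T$. Every bypass is a union of such ears and edges of $\beta$. If two bypasses use the same ears, their symmetric difference is a subgraph of $\beta$ with even degree at each interior vertex, so it is empty or all of $\beta$. Hence $X\le2^{1+Y_\beta}$. By Jensen's inequality,
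$$\mathbb P(X>0)=\mathbb E\sum_\beta X^{-1}\ge(\mathbb EX)\,2^{-1-\mathbb E\sum_\beta Y_\beta/\mathbb EX}.$$
It remains to show that $\mathbb E\sum_\beta Y_\beta\le C$.

The graph $\Gamma\cup\beta$ is a cycle with two tails, where each tail includes its point of attachment. Ears with both ends on the same tail contribute at most $(\mathbb EX)\,T\Lambda(2T)\le C$.

Any other ear creates a theta graph, consisting of three internally disjoint paths with common ends. Let their lengths be $k_1\le k_2\le k_3$. Then $k_1+k_2\ge3$, since the graph is simple, and $k_1+k_2+k_3\le3T$. Given these lengths, there are at most $CTk_3^2$ combinatorial configurations. Indeed, up to boundedly many choices, a configuration is determined by the vertices at which $\Gamma$ enters and leaves the theta graph and the time at which it enters. Each configuration contributes at most
$$\int g^{*k_1}g^{*k_2}g^{*k_3}\le\alpha_{k_1+k_2}\,q_{k_3}.$$
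The total is at most $CT\Lambda(3T)\sum_{k\le3T}k^2q_k$, which is at most $C$ by (1) and (2). □

PROOF OF THE LOWER BOUND OF THEOREM 1. Let $T=T_*$. Give a path of length $T$ from the origin weight $1/2$ if it has a bypass, and weight $1$ otherwise. A vertex at distance $T$ is reached either by at least two such paths, or by exactly one, which then has no bypass. So $N_T$ is at most the total weight. By the Mecke formula and Lemma 6,
$$\mathbb EN_T\le\lambda^T(1-c/2)\qquad(\lambda\ge1).$$
This is less than $1$ when $\lambda=1+c/(2T)$. Now apply Lemma 5 and (2). □

**3. Upper bound.** As in Balister, Bollobás and Walters (2004), we compare the graph with oriented bond percolation on $\mathbb Z^2$. We add a few new points before testing each bond, in the manner of Grimmett and Marstrand (1990). Each bond is crossed by a second moment argument for a measure on paths, as in Cox and Durrett (1983) and Benjamini, Pemantle and Peres (1998).

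The main difficulty is that after $1/\rho$ steps the random walk need not resemble Brownian motion. When it does not, it has rare and very long steps. We use these to string together many pieces of walk, until a scale is reached at which the path can be steered. We first describe the paths.

Let $a$ be a large parameter. The constants $c,C$ will not depend on it. Take an integer $T\ge a$, a number $\lambda\in[1,2]$ and an even probability density $P\le\lambda g$, and put $p_k=\|P^{*k}\|_\infty$.

A *free run* is a walk $x_0,\dots,x_m$ with step density $P$, whose length $m$ is uniform on $\{T+1,\dots,2T\}$. For such a walk let
$$I=\sum_{i<j}\sum_{k=1}^{2T}P^{*k}(x_j-x_i),\qquad\text{omitting the terms with }k=j-i=1.$$
Certain free runs are declared *good*, by a translation invariant rule. A *run* is a free run conditioned to be good. Write $\kappa$ for the density of its displacement.

A *chain* consists of $n$ independent runs, consecutive runs being linked by single independent steps called *jumps*. The jumps have a probability density $J\le(T/a)g$. Put $\nu=\kappa*J$. If $n=1$, there are no jumps, and all terms involving $J$ are to be omitted.

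Finally, take a surjective linear map $\Pi:\mathbb R^d\to\mathbb R^2$ and a number $b\ge1$, and set
$$B(z)=\{x:|\Pi x-z|\le1\},\qquad D=\Pi^{-1}\big([-3,b+3]\times[-3,3]\big).$$
We call these data a *scheme* if the following hold.

(a) $P^{*3}(0)+\sum_{k=4}^{8T}kp_k\le1/(aT)$.

(b) A free run is good with probability $\gamma\ge0.9$, and every good run has $I\le1$.

(c) If $n\ge2$, there is a linear functional $\ell$ which varies by at most $1$ along each good run, and satisfies $\ell\ge5$ wherever $J>0$.

(d) $\|\nu^{*k}\|_\infty\le C_0k^{-4}p_T$ for $1\le k<n$.

(e) Let $x_0\in B(0)$ and let $v$ be $(b,1)$ or $(b,-1)$. With probability at least $c_0$, the chain from $x_0$ has its whole first run in $D$, has the last vertex of every run in $D$, and ends in $B(v)$.

Here $c_0$ and $C_0$ are the absolute constants given by the following result.

PROPOSITION 7. *There are absolute constants $c_0,C_0>0$ with the following property. For every sufficiently large $a$ there is a $C_a$ such that every $g$ with $\rho\le1/C_a$ has a scheme with $\lambda-1\le C_a\rho$ and $1/T\le C_a\rho$.*

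Since $p_k\le2$ is nonincreasing and $T\ge a$, every scheme satisfies
$$\|\kappa\|_\infty\le2p_T,\qquad T^3p_T\le\frac Ca,\qquad\sum_{k=1}^{8T}k^2p_k\le C,\qquad\sum_{k=1}^{8T}k^3p_k\le\frac{CT}a.\tag{3}$$

Put $s=a/T^2$. Define a kernel $K$, and the energy of a finite measure $\sigma$, by
$$K=s^{-1}1_{\{0\}}+\sum_{k=1}^{4T}(s^{-1}+kT)P^{*k},\qquad\mathcal E(\sigma)=\iint K(x-y)\,\sigma(dx)\,\sigma(dy).$$
As $\int K\le CT^3$, (3) gives
$$p_T\int K\le C/a.\tag{4}$$
Let $\theta>0$ be a small parameter, on which $c,C$ again do not depend. A *seed* is a finite set that carries a probability measure of energy at most $\theta$. The next result says that one seed produces another, however much of the process has already been examined.

PROPOSITION 8. *Let $\theta$ be a sufficiently small absolute constant, and let $a$ be sufficiently large in terms of $\theta$. For each scheme there is a probability measure $\zeta$ such that the following holds with*
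$$\delta=\frac{Ca}{\theta T}\,1_D*\zeta.$$
*Let $\mathcal C$ be any finite set that contains a seed in $B(0)$, and put*
$$h(y)=\prod_{x\in\mathcal C}\big(1-g(y-x)\big),\qquad V=1-h.$$
*Take independent Poisson processes $\mathcal P$ and $\mathcal S$ of intensities $\lambda h$ and $\delta V$, and join their points according to $g$. Then for either choice of $v=(b,\pm1)$, with probability at least $0.9$, the union of the components meeting $\mathcal S$ is infinite or contains a seed in $B(v)$.*

PROOF OF THE UPPER BOUND OF THEOREM 1. Fix $\theta$, and then $a$, as absolute constants. Suppose first that $\rho\le1/C_a$, and take a scheme from Proposition 7.

There is a seed in $B(0)$. Indeed, by (e), (3) and translation, $B(0)$ carries a probability density bounded by $Cp_T$. By (4), the empirical measure of $m$ independent samples from it has expected energy at most $K(0)/m+C/a$, which is less than $\theta$ for large $m$ and $a$. Fix such a seed $\mathcal C_0$.

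Consider the oriented lattice generated from $0$ by the steps $(b,\pm1)$. For a bond $e$ starting at $z$, let $\delta_e$ be the translate of $\delta$ by a vector of $\Pi^{-1}(z)$. The corresponding translates of $D$ have bounded overlap, so
$$\sum_e\delta_e\le Ca/(\theta T).$$
Take a *base* Poisson process of intensity $\lambda$ and, for each $e$, an independent process of intensity $\delta_e$. Add the points of $\mathcal C_0$, and join all pairs according to $g$.

We grow a set $\mathcal C$, starting from $\mathcal C_0$. Whenever a point enters $\mathcal C$, we reveal its neighbors in the base process and add them too. If this never stops, $\mathcal C$ is infinite. If it stops, then by repeated thinning the remaining base points form, given the history, a Poisson process of intensity $\lambda h$. No edges among them have been examined.

Declare the site $0$ reached. At each stage choose an untested bond $e$ from a reached site to an unreached site $z'$, if there is one. Add to $\mathcal C$ those points of the process for $e$ that have a neighbor in $\mathcal C$. These form a Poisson process of intensity $\delta_eV$. Explore the base process from them as above, and declare $z'$ reached if $\mathcal C$ is now infinite or contains a seed in $B(z')$. Once $\mathcal C$ is infinite, all later tests are deemed successful.

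By Proposition 8, each test succeeds with conditional probability at least $0.9$. Oriented bond percolation with this parameter is supercritical [Balister, Bollobás and Stacey (1994)]. So with positive probability infinitely many sites are reached, and then $\mathcal C$ is infinite. The finitely many points of $\mathcal C_0$ have finite degrees, so an infinite component remains when they are deleted. Thus $n_c\le\lambda+Ca/(\theta T)$, and this exceeds $1$ by at most an absolute multiple of $\rho$.

For general $g$ and $0<\eta\le1$ we have $\alpha_k(\eta g)=\eta\alpha_k(g)\le\eta$. Hence $\rho(\eta g)\le\inf_T(1/T+\eta T^2)\le1/C_a$ for a suitable absolute constant $\eta$. By monotonicity, $n_c(g)\le n_c(\eta g)/\eta$, which is bounded by an absolute constant. This settles the case $\rho>1/C_a$. □

**4. Proof of Proposition 7.** We begin with a uniform form of the invariance principle.

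LEMMA 9. *There are absolute constants $\varepsilon_0,c_1\in(0,1)$ with the following property. Let $S_k$ be the partial sums of $m$ i.i.d. centered vectors in $\mathbb R^2$ of norm at most $\varepsilon_0$. Suppose the covariance of $S_m$ is $u$ times the identity, where $1\le u\le2$. Then for $|x|\le4$,*
$$\mathbb P\big(|S_k-kx/m|<1\text{ for all }k\le m\big)\ge c_1.$$

PROOF. Otherwise there is a sequence of examples in which the bound on the steps and the probability both tend to $0$, while $u$ and $x$ converge. By the invariance principle for triangular arrays, the interpolated walks converge to a nondegenerate Brownian motion. This stays within $1/2$ of any given linear path from $0$ with positive probability, a contradiction. □

Call an affine map $\pi:\mathbb R^d\to\mathbb R^2$ *standard* for a function $f\ge0$ if it has mean zero and identity covariance under the density $f/\int f$. The next lemma uses the minimum covariance determinant construction of Rousseeuw (1985); see also Butler, Davies and Jhun (1993). It is here that we need $d\ge2$.

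LEMMA 10. *Let $f\ge0$ be bounded with bounded support, and let $0<m<\int f$. There are $r>0$ and an affine function $\pi$ of the first two coordinates such that $\int_{|\pi|>r}f=m$ and $\pi$ is standard for $f1_{\{|\pi|\le r\}}$. If $f$ is even, $\pi$ may be taken linear.*

PROOF. Consider the functions $0\le\phi\le f$ with $\int\phi=\int f-m$, restricting to even $\phi$ if $f$ is even. They form a weakly compact subset of $L^2$. Choose $\phi$ to minimize the determinant of the covariance of the first two coordinates under $\phi/\int\phi$. This covariance is nonsingular, so there is a $\pi$ that is standard for $\phi$, and it is linear in the even case. For any competitor $\psi$,
$$\mathbb E_\psi|\pi|^2\ge\operatorname{tr}\operatorname{Cov}_\psi\pi\ge2(\det\operatorname{Cov}_\psi\pi)^{1/2}\ge2=\mathbb E_\phi|\pi|^2.$$
So $\phi$ also minimizes $\int|\pi|^2\phi$. The level sets of $|\pi|$ are null, and hence $\phi=f1_{\{|\pi|\le r\}}$ almost everywhere, for some $r>0$. □

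We now show that the density of any walk decays rapidly up to a time at which Lemma 9 can be applied.

LEMMA 11. *Let $\nu$ be a bounded probability density with bounded support. There are an integer $t\ge1000$, a set $E$ with $\nu(E)\ge1-10/t$, and a map $\pi$ standard for $\nu1_E$, such that $|\pi|\le C\sqrt t$ on $E$ and*
$$\|\nu^{*k}\|_\infty\le Ck^{-4}\|\nu\|_\infty\qquad(1\le k\le t).$$

PROOF. Given $t\ge1000$, apply Lemma 10 ten times in succession with $m=1/t$. This gives sets $\mathbb R^d=E_0\supset E_1\supset\dots\supset E_{10}$, radii $r_j$, and maps $\pi_j$ standard for $\nu1_{E_j}$. We have $|\pi_j|\le r_j$ on $E_j$, and $|\pi_j|>r_j$ on the layer $E_{j-1}\setminus E_j$, which has probability $1/t$.

Let $L$ be a large even absolute constant, and call $t$ *tame* if $r_j\le L^3\sqrt t$ for some $j$. All large $t$ are tame. Indeed, the covariance on $E_1$ converges to that of $\nu$ and the support is bounded, so $r_1$ stays bounded. We claim that
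$$\|\nu^{*Lt}\|_\infty\le L^{-4}\|\nu^{*t}\|_\infty\qquad\text{if $t$ is not tame}.\tag{5}$$
Since $\|\nu^{*k}\|_\infty$ is nonincreasing, the lemma follows on taking the first tame $t$ of the form $1000L^i$, with the corresponding $E_j$ and $\pi_j$.

In proving (5), the constants $C$ do not depend on $L$. Let $X_1,\dots,X_N$ be independent with density $\nu$, where $N=Lt$, and let $S$ be their sum. Split the indices into two halves. Call a half *bad* if fewer than $N/4$ of its steps lie in $E_{10}$, or if for some $j$ the sum of $\pi_j(X_i)1_{E_j}(X_i)$ over that half has norm greater than $r_j$. By a union bound and Chebyshev's inequality, this has probability at most
$$2^{N/2}(0.01)^{N/4}+\sum_jN/r_j^2\le CL^{-5}.$$
The other half is independent. So the law of $S$, restricted to the event that some half is bad, has density at most $CL^{-5}\|\nu^{*t}\|_\infty$.

If neither half is bad and $S=x$, then the following event $\mathcal A_x$ occurs: at least $N/2$ steps lie in $E_{10}$, and
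$$\Big|\sum_{i:X_i\notin E_j}\pi_j(X_i)-N\pi_j(x/N)\Big|\le2r_j\qquad(1\le j\le10).\tag{6}$$
This event depends only on the indices and values of the steps outside $E_{10}$. Given these, and provided at least $N/2$ steps remain, the sum of the remaining steps has density at most $(1-10/t)^{-t}\|\nu^{*t}\|_\infty$. So the rest of the law of $S$ has density at most $C\|\nu^{*t}\|_\infty\,\mathbb P(\mathcal A_x)$ at almost every $x$.

To bound $\mathbb P(\mathcal A_x)$, we use the Kolmogorov–Rogozin inequality [Rogozin (1961)]. It states that if a real variable gives probability at most $1-p$ to each interval of length $u$, then a sum of $m$ independent copies gives probability at most $C(mp)^{-1/2}$ to each such interval.

Reveal the indices and values of the steps in the ten layers, one layer at a time. At stage $j$ we may assume that at least $N/2$ steps remain. They are i.i.d. with law $\nu(\cdot\mid E_{j-1})$. Under this law, one of the coordinates of $\pi_j1_{E_{j-1}\setminus E_j}$ vanishes with probability at least $1/2$, and has modulus at least $r_j/2$ with probability at least $1/(2t)$. Take $u=r_j/3$ and $p=1/(2t)$. It follows that the $j$th condition in (6) has conditional probability at most $CL^{-1/2}$.

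Thus $\mathbb P(\mathcal A_x)\le CL^{-5}$, and (5) holds for large $L$. □

PROOF OF PROPOSITION 7. Let $M=\lceil(200/\varepsilon_0)^2\rceil$ and $N=\lfloor\eta T_*\rfloor$, where $\eta=\eta(a)>0$ is small. If $\rho$ is small enough in terms of $a$, then (2) gives
$$N\ge10a,\qquad 1/N\le2\rho/\eta,\qquad N\Lambda(N)\le28\eta.$$
Let $f$ be the restriction of $g$ to a ball about the origin, chosen so that $\int f=1-a/N$. Apply Lemma 10 with $m=4a/N$ to get a linear map $\pi$ and a radius $r$. Put
$$\lambda=(1-5a/N)^{-1}\le1+10a/N,\qquad P=\lambda f1_{\{|\pi|\le r\}}.$$
We shall take $T=N$ or $T=MN$, so $\lambda-1$ and $1/T$ are at most $C_a\rho$.

For $k\le8T$ we have $P^{*k}\le e^{80Ma}g^{*k}$. So (a) follows from (1) if $\eta$ is small enough. By (a), a free run satisfies
$$\mathbb EI\le2T\sum_{k=3}^{4T}kP^{*k}(0)\le6/a.\tag{7}$$

*Case 1: $r\le200\sqrt N$.* Take $T=MN$, $n=1$, $b=1$ and $\Pi=\pi/\sqrt T$. Call a free run good if $I\le1$. Then (b) follows from (7), while (c) and (d) are vacuous. The projected steps have norm at most $\varepsilon_0$. Lemma 9 with $x=v-\Pi x_0$ shows that the event in (e) has probability at least $c_1-6/a\ge c_1/2$.

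*Case 2: $r>200\sqrt N$.* Take $T=N$. Consider the four functionals obtained by multiplying a coordinate of $\pi$ by $\pm10/r$. One of them, $\ell$ say, satisfies $\int_{\ell\ge5}f\ge a/T$. Let $J$ be $f1_{\{\ell\ge5\}}$ normalized, so that $J\le(T/a)g$.

Call a free run good if $I\le1$ and $|\ell(x_i-x_0)|\le1/2$ for all $i$. By Kolmogorov's inequality, the second condition fails with probability at most $800T/r^2\le0.02$. So (b) and (c) hold. Goodness is preserved by $x\mapsto-x$, and hence $\kappa$ is even.

Apply Lemma 11 to $\nu=\kappa*J$, obtaining $t$, $E$ and $\pi'$. Let $n-1$ be a large absolute multiple of $t$, so that $|\pi'|\le\varepsilon_0\sqrt{n-1}$ on $E$. Then (d) holds, because $\|\nu\|_\infty\le2p_T$ and $\|\nu^{*k}\|_\infty$ is nonincreasing. After rotating $\pi'$, we may write
$$\frac{\pi'(x)}{\sqrt{n-1}}=\Pi x-\frac{(b_0,0)}{n-1},$$
with $\Pi$ linear and $b_0\ge0$. Put $b=\max(b_0,1)$.

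It remains to check (e). Since $\nu(E)\ge0.99$, some $y$ has $\kappa(E-y)\ge0.99$. As $\kappa$ is even, the set of $x$ for which both $y+x$ and $y-x$ lie in $E$ has $\kappa$-probability at least $0.98$. Such $x$ satisfy $|\Pi x|\le1$, since $\Pi E$ has diameter at most $2$. So the projected displacement of a free run has norm greater than $1$ with probability at most $0.12$. By Lévy's maximal inequality for symmetric steps, the projection of a run stays within distance $1$ of its start with probability at least $1-0.24/\gamma>1/2$.

Suppose the first run does this and ends at $z$, so that $|\Pi z|\le2$. The $n-1$ displacements between the ends of successive runs are i.i.d. with density $\nu$. They all lie in $E$ with probability at least $(1-10/t)^{n-1}\ge c$. Condition on this, and apply Lemma 9 to their images under $\pi'/\sqrt{n-1}$, with $x=v-(b_0,0)-\Pi z$. With probability at least $c_1$, the projected ends of the runs all lie within $1$ of the segment from $\Pi z$ to $v$, and the last lies within $1$ of $v$. This proves (e). □

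**5. Proof of Proposition 8.** We have no control over $\mathcal C$, so a chain may cross regions where $\mathcal P$ is depleted. But these are exactly the regions in which a new point is likely to have a neighbor in $\mathcal C$. We therefore require only a final portion of the chain to be present in the graph, beginning at a point of $\mathcal S$. The weights will be chosen so that $h$ cancels from the first moment.

Let $\sigma$ be a probability measure on $\mathcal C\cap B(0)$ with $\mathcal E(\sigma)\le\theta$. Give a step $y$ the weight $w(y)=P(y)$ if it belongs to a run, and $w(y)=J(y)/(\gamma T)$ if it is a jump. The chain $\Gamma=(x_0,x_1,\dots)$ started from $\sigma$ has law
$$\mathbb Q(d\Gamma)=\frac1{\gamma T}\,\sigma(dx_0)\prod_{i\ge1}w(x_i-x_{i-1})\,dx_i\tag{8}$$
on sequences consisting of $n$ good runs. The jumps are always designated as part of the sequence, and we consider only steps of positive weight.

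With zeroth convolution powers equal to the unit mass at $0$, define
$$G=\sum_{k=0}^{2T}P^{*k},\qquad U=\sum_{k=1}^{2T}\sigma*P^{*k},\qquad R=\sum_{k=0}^{n-2}J*\nu^{*k},$$
$$W=U+\sigma*\kappa*R*G,\qquad H=(\gamma T)^{-1}G*R*G.$$
These functions bound the total weights of pieces of chains. Initial pieces of positive length ending at $y$ have total weight at most $W(y)$. Pieces with displacement $y$ that contain a jump have total weight at most $H(y)$. The measure $G$ is even and has mass at most $3T$.

LEMMA 12. *If $a\ge1/\theta$, then*
$$\|W\|_2^2\le C\theta/T,\qquad\|H\|_2^2\le C/(aT),\qquad\|G*G*K\|_\infty\le CT^2/a.$$

PROOF. By (d), $\sum_{k=1}^{n-1}\|\nu^{*k}\|_2\le C\sqrt{p_T}$. Expanding the square gives $\|U\|_2^2\le\mathcal E(\sigma)/T$. Since $\kappa*R=\sum_{k=1}^{n-1}\nu^{*k}$, we obtain
$$\|W\|_2^2\le2\theta/T+CT^2p_T.$$
Next,
$$\|G*J*G\|_2^2\le\|J\|_\infty+C\sum_{k=1}^{8T}k^3p_k,\qquad\|G*(R-J)*G\|_2^2\le CT^4p_T.$$
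Finally, the only atom of $G*G$ is the unit mass at $0$, so
$$\|G*G*K\|_\infty\le s^{-1}+\sum_{k=1}^{8T}k^2(s^{-1}+kT)p_k.$$
The three bounds now follow from (3) and $\|J\|_\infty\le T/a$. □

Call a chain *admissible* if it satisfies the event in (e), and also
$$(\sigma*P)(x_1)\le sV(x_1),\qquad U(x_i)\le s\ \text{ for every $x_i$ in the first run}.\tag{9}$$

LEMMA 13. *If $\theta\le c_0/8$, then a chain is admissible with $\mathbb Q$-probability at least $c_0/2$.*

PROOF. It suffices to show that a free run violates (9) with probability at most $3\theta$.

Fix $y$, and let $\xi=\sum_x\sigma(x)\chi_x$, where the $\chi_x$ are independent Bernoulli variables with means $P(y-x)/\lambda\le g(y-x)$. Then $\mathbb P(\xi>0)\le V(y)$, so $(\mathbb E\xi)^2\le V(y)\,\mathbb E\xi^2$. Hence, reading $0/0$ as $0$,
$$\frac{(\sigma*P)(y)^2}{V(y)}\le(\sigma*P)(y)^2+2\sum_x\sigma(x)^2P(y-x).$$
Integrating shows that $(\sigma*P)(x_1)/V(x_1)$ has mean at most $2s\mathcal E(\sigma)$. So the first condition fails with probability at most $2\theta$.

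For a walk of $2T$ steps with density $P$, the sequence $\sum_{k=1}^{4T-i}(\sigma*P^{*k})(x_i)$ is a nonnegative supermartingale. It dominates $U(x_i)$, and its initial mean is at most $s\mathcal E(\sigma)$. So the second condition fails with probability at most $\theta$. □

A *prefix* is an initial segment $(x_0,\dots,x_\tau)$, $\tau\ge1$, of an admissible chain. It has *level* $j$ if $x_\tau$ lies in the $j$th run. Put $V_1=1$ and $V_\tau=V(x_\tau)$ for $\tau\ge2$, and let $\mu_j=j^2T/\theta$. On prefixes of level $j$ consider the measure
$$\mu_jV_\tau\,\sigma(dx_0)\prod_{i=1}^\tau w(x_i-x_{i-1})\,dx_i.\tag{10}$$
By (9), the endpoints of prefixes of level $1$ have density at most $2\mu_1sV1_D$. For level $j\ge2$ the density is at most
$$\mu_jV\cdot\Big(\big[(\sigma*\kappa*\nu^{*(j-2)})1_D\big]*J*G\Big)\le C\mu_jj^{-4}p_T\,V\cdot(1_D*J*G).$$
By (3), the sum over all levels is at most $\delta V$. Here $\zeta$ is the average of the unit mass at $0$ and $J*G/(2T+1)$, or just the unit mass if $n=1$. We may therefore thin $\mathcal S$, and mark each retained point with a prefix ending there, so that the prefixes form a Poisson process of intensity (10). The earlier vertices of a prefix are only marks, and need not be vertices of the graph.

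A *route* is a prefix of this process, continued by distinct points of $\mathcal P$ to an admissible chain, whose *body* $x_\tau,x_{\tau+1},\dots$ is a path in the graph. If the prefix has level $j$, the *mass* of the route is
$$\frac1{\gamma T\mu_j}\prod_{i>\tau}\frac{w(x_i-x_{i-1})}{\lambda g(x_i-x_{i-1})}.\tag{11}$$
In this product, a step of a run contributes at most $1$ and a jump contributes at most $2/a$. Let $Z$ be the random measure that puts the mass of each route at its last vertex.

By the Mecke formula, the expected mass of routes with chain in $d\Gamma$ and prefix length $\tau$ is $\omega_\tau\,\mathbb Q(d\Gamma)$ for admissible $\Gamma$, where
$$\omega_\tau=V_\tau\prod_{i>\tau}h(x_i),\qquad\sum_{\tau\ge1}\omega_\tau=1.\tag{12}$$
The sum telescopes because $V=1-h$ and $V_1=1$. Thus $\mathbb EZ$ is the law of the end of the chain, restricted to admissible chains.

LEMMA 14. *Let $a$ be large and let $F\ge0$ be an even bounded Borel function. The contribution to*
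$$\mathbb E\iint F(x-y)\,Z(dx)\,Z(dy)$$
*from pairs of routes whose bodies meet is at most $C\theta T^{-2}\|G*G*F\|_\infty$.*

PROOF. Use the Mecke formula to fix the first route, with chain $\Gamma$ and prefix length $\tau$, giving it weight $\omega_\tau\,\mathbb Q(d\Gamma)$. Its prefix and body are then inserted into the processes, with the edges of the body present. Let $\Gamma'$ be the chain of a second route whose body meets the first.

*How the bodies meet.* Suppose $n\ge2$. By (c), two vertices of a chain lie in the same run if and only if their $\ell$-values differ by at most $1$, and later runs have larger values. So the common vertices of the bodies fall into $m\ge1$ groups, the $l$th lying in run $i_l$ of $\Gamma$ and run $j_l$ of $\Gamma'$, where
$$i_1<\dots<i_m,\qquad j_1<\dots<j_m.$$
If $n=1$, this holds trivially with $m=1$. Let $u_l$ and $v_l$ be the first and last vertices of the $l$th group along $\Gamma'$. They may coincide.

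*Summing over the second route.* Fix the vertices $u_l,v_l$ of the first body, and cut $\Gamma'$ at them. Off the first body, the pieces use distinct points and distinct edges. By the Mecke formula, the expected mass is therefore at most the product of the following bounds.

(i) Consider the piece up to $u_1$, including the factor $1/(\gamma T\mu_j)$ in (11). Suppose the two routes have different prefixes. Then $u_1$ comes strictly after the end of the second prefix. Summing over the length of that prefix telescopes as in (12), and leaves at most $W(u_1)/(\gamma T)$. If instead the routes have the same prefix, of level $j$, then $u_1=x_\tau$ and the factor is $1/(\gamma T\mu_j)$.

(ii) The piece from $u_l$ to $v_l$ consists of edges of run $i_l$, each contributing at most $1$, and ears of the first body with both ends in that run. It is determined by its set of ears: two such paths with the same ears differ by a subgraph of a path with all degrees even, which must be empty. The ears of length $k$ between $x_i$ and $x_{i'}$ contribute at most $P^{*k}(x_{i'}-x_i)$ in expectation. Summing over sets of internally disjoint ears gives at most $\sum_{q\ge0}I^q/q!\le e$, by (b).

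(iii) The piece from $v_l$ to $u_{l+1}$ contains a jump and has no interior vertex on the first body. Such pieces contribute at most $H(u_{l+1}-v_l)$, with one exception. The piece may be a single jump of the first body, and then it contributes at most $2/a$.

(iv) The piece after $v_m$ contributes, as a measure on its displacement, at most $G*\nu^{*(n-j_m)}$.

*Averaging over the first route.* Consider first pairs with different prefixes. Drop the requirement that $\Gamma$ be admissible, and let $u_l,v_l$ range over all vertices of run $i_l$ other than $x_0$. The bounds above no longer involve $\tau$, so (12) removes the sum over $\tau$.

Now cut $\Gamma$ at the marked vertices $u_l,v_l$, and drop the requirement that the marked runs be good. By (8), the resulting measure is bounded by a product. The initial piece has weight at most $W/(\gamma T)$. The piece between $u_l$ and $v_l$ has weight at most $G$, with two choices for their order along $\Gamma$. The piece between consecutive marked runs has weight at most $H$. The final piece has weight at most $G*\nu^{*(n-i_m)}$.

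Hold fixed the pieces between each $u_l$ and $v_l$, and integrate out the other pieces from the end backward.

The two final pieces, together with $F$, give at most $\|G*G*F\|_\infty$. This is uniform in their starting points and in $i_m,j_m$. We may therefore sum freely over the numbers of jumps in all the earlier pieces.

Between groups $l$ and $l+1$, the displacement of the piece of $\Gamma$ differs from $u_{l+1}-v_l$ by a fixed vector. By Cauchy–Schwarz, the integral of the product of the two copies of $H$ is at most $\|H\|_2^2$. In the exceptional case of (iii), the piece of $\Gamma$ is a single jump, of total weight $1/(\gamma T)$. So each passage between groups gives at most
$$\|H\|_2^2+\frac2{a\gamma T}\le\frac C{aT}.$$
In the same way, the two initial pieces give at most $\|W\|_2^2/(\gamma T)^2\le C\theta/T^3$.

Lastly, integrating the piece between $u_l$ and $v_l$, and including (ii), gives at most $6eT$ for each $l$. The total is at most
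$$\sum_{m\ge1}\frac{C\theta}{T^3}\,(6eT)^m\Big(\frac C{aT}\Big)^{m-1}\|G*G*F\|_\infty\le\frac{C\theta}{T^2}\,\|G*G*F\|_\infty$$
when $a$ is large.

Now consider pairs with a common prefix of level $j$. These include the pairs of identical routes. Here $i_1=j_1=j$ and $u_1=x_\tau$. The bound (ii) does not depend on $u_1$, so for each $j$ we may again sum out $\tau$ by (12), marking only $v_1$ in run $j$. The initial piece of $\Gamma$ up to $v_1$ has total weight at most $3T/(\gamma T)\le4$. Thus the factor for the initial pieces and the first group is replaced by
$$\sum_{j\ge1}\frac{4e}{\gamma T\mu_j}\le\frac{C\theta}{T^2}.$$
The other factors are unchanged, and we obtain the same bound. □

PROOF OF PROPOSITION 8. By the Mecke formula, pairs of routes with disjoint bodies contribute $\iint F(x-y)\,\mathbb EZ(dx)\,\mathbb EZ(dy)$ to the expectation in Lemma 14.

Write $|Z|$ for the total mass of $Z$. By Lemma 13, and by Lemma 14 with $F=1$,
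$$\mathbb E|Z|\ge c_0/2,\qquad\operatorname{Var}|Z|\le C\theta.$$
The measure $\mathbb EZ$ has mass at most $1$ and density at most $2p_T$. So (4), Lemma 12, and Lemma 14 with $F=K$ give
$$\mathbb E\,\mathcal E(Z)\le C/a.$$
Hence, with probability at least $1-C\theta-C/(a\theta)$, we have both $|Z|\ge c_0/4$ and $\mathcal E(Z)\le\theta c_0^2/16$. This probability exceeds $0.9$ if we choose $\theta$ small and then $a$ large.

On this event $\mathcal E(Z/|Z|)\le\theta$. The measure $Z$ is carried by points of $B(v)$ in components that meet $\mathcal S$. If the union of these components is finite, it therefore contains a seed in $B(v)$. □

**6. Proofs of the corollaries.** We use Theorem 1 of Bobkov and Chistyakov (2014). For identically distributed summands, it states that every probability density $f$ on $\mathbb R^d$ satisfies
$$\|f^{*m}\|_\infty\le(e/m)^{d/2}\|f\|_\infty.\tag{13}$$

PROOF OF COROLLARY 2. Normalize so that $\int g=1$. Clearly $\rho\ge4\alpha_4$. By Cauchy–Schwarz, $\alpha_3\le\|g\|_2\|g*g\|_2\le\sqrt{\alpha_4}$. Since $d\ge2$, monotonicity of $q_k$ and (13) for $f=g^{*4}$ give $\alpha_k\le C\alpha_4/k$ for $k\ge4$. Thus
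$$\rho\le\inf_{T\ge4}\big(1/T+3\sqrt{\alpha_4}+CT\alpha_4\big)\le C\sqrt{\alpha_4}.$$

For the last assertion, scale $B_d$ to have volume $1$, and write
$$\alpha_k=\int g(y_1)\cdots g(y_{k-1})\,g(y_1+\dots+y_{k-1})\,dy_1\cdots dy_{k-1}.$$
By the inequality of Brascamp, Lieb and Luttinger (1974), this does not decrease when $g$ is replaced by its symmetric decreasing rearrangement. Convolutions of symmetric decreasing functions are symmetric decreasing, and $0\le g\le1$. So the integral does not decrease when the $k$ factors are then replaced, one at a time, by $1_{B_d}$. Hence $\rho(g)\le\rho(1_{B_d})$, and Theorem 1 applies. □

PROOF OF COROLLARY 3. Suppose the unit sphere $S$ has a facet. The part $F$ of $A_\varepsilon$ in the cone over that facet is convex, and $|F|/|A_\varepsilon|$ does not depend on $\varepsilon$. By Cauchy–Schwarz,
$$\|1_F*1_F\|_2^2\ge|F|^4/|F+F|=2^{-d}|F|^3.$$
So $\alpha_4$ is bounded away from $0$.

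Suppose $S$ has no facet. Let $Y_1,Y_2,Y_3$ be the radial projections onto $S$ of independent uniform points of $A_\varepsilon$. Their law does not depend on $\varepsilon$ and is equivalent to surface measure, so it gives every hyperplane probability $0$. We have
$$\alpha_4\le\mathbb P\big(\big|\|Y_1+Y_2+Y_3\|-1\big|\le4\varepsilon\big)\longrightarrow\mathbb P(Y_1+Y_2+Y_3\in S).$$
For almost every $y\in S$ there is a unique supporting functional $\ell_y$ with $\ell_y(y)=1$. For each $z$, the Lipschitz surfaces $S$ and $S-z$ have the same tangent hyperplane at almost every common point $y$. At such a point $\ell_{y+z}=\pm\ell_y$, so $\ell_y(y+z)=\pm1$. Thus, up to a null event, $Y_1+Y_2+Y_3\in S$ forces $\ell_{Y_1}(Y_1+Y_2+Y_3)=\pm1$. Given $Y_1$ and $Y_2$, this confines $Y_3$ to two hyperplanes. So $\alpha_4\to0$, and the first assertion follows from Corollary 2.

In the Euclidean plane let $f=1_{A_\varepsilon}/|A_\varepsilon|$, with $\varepsilon\le1/2$, so that $\alpha_k=|A_\varepsilon|f^{*k}(0)$. The Fourier transform $\hat f(\xi)$ is an average of the Bessel functions $J_0(u|\xi|)$ with $1/2\le u\le1$. Hence $|\hat f(\xi)|\le(1+c|\xi|^2)^{-1/4}$, and Fourier inversion gives $\alpha_k\le C\varepsilon/k$ for $k\ge5$.

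Splitting at $|\xi|=1/\varepsilon$, and using $\int|\hat f|^2\le C/\varepsilon$ on the outer region, gives $\int|\hat f|^3\le C\varepsilon^{-1/2}$. So $\alpha_3,\alpha_4\le C\sqrt\varepsilon$.

Finally, half the mass of $f^{*k}$ lies in a disc of area $Ck$, so $\alpha_{2k}=|A_\varepsilon|\,\|f^{*k}\|_2^2\ge c\varepsilon/k$. Therefore $\rho$ has the order of $\inf_T(1/T+\varepsilon T)$, namely $\sqrt\varepsilon$. □

PROOF OF COROLLARY 4. Here implied constants may depend on $g$ and $d$. By (13), $\alpha_k(g)=O(k^{-d/2})$. Chebyshev's inequality and Cauchy–Schwarz give a matching lower bound for even $k$, as above. Also $\alpha_k(g_R)=R^{-d}\alpha_k(g)$. So $\rho(g_R)$ has the order of
$$\inf_{T\ge4}\Big(\frac1T+R^{-d}\sum_{k=3}^Tk^{1-d/2}\Big).$$
The infimum is attained, up to a constant factor, when $T$ has order $R$, $R^2$, $R^4$ and $R^d$ in the four cases respectively. This gives the stated orders. □
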